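\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\St}{\mathrm{St}}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\dlog}{dlog}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}\newtheorem{exmp}[thm]{Example}

\title[Bounded generation by commutators and powers]{Bounded generation of Chevalley groups over polynomial rings by commutators and powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley groups, bounded generation, verbal width, symbol length, bi-interpretability}
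\subjclass[2020]{20G35, 19C20, 03C60}

\begin{document}

\begin{abstract}
Let $R$ be a finitely generated commutative ring of positive characteristic, or a finitely generated algebra over an algebraically closed field. We prove that every element of an elementary Chevalley group over $R$ of rank $>1$ and of non-symplectic type is a product of boundedly many root elements and one $m$-th power. Both $m$ and the Krull dimension of $R$ are arbitrary. For these types this answers the function field version of a question of Bunina and Gvozdevsky. It follows that $\SL_r(\F_q[x_1,\ldots,x_n])$ and $\SL_r(\CC[x_1,\ldots,x_n])$, $r\ge4$, are regularly bi-interpretable with their rings, whatever their centers are. We derive the result from a criterion in terms of symbol length in $K_2/\ell$, valid over every field and over $\Z$. The criterion shows that the original question, on $\Z[x_1,\ldots,x_n]$, is equivalent to the symbol length problem for finitely generated fields, which we do not solve here.
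\end{abstract}

\maketitle

\section{Introduction. Historical background}

\subsection{Bounded generation and width of words}

Carter and Keller \cite{CK} proved that $\SL_r(\Z)$, $r\ge 3$, is boundedly generated by elementary matrices. Tavgen \cite{Tav} extended this to Chevalley groups and Nica \cite{Nica} to the ring $\F_q[x]$. Kunyavskii, Plotkin and Vavilov \cite{KPV} obtained a uniform bound for all Dedekind rings of arithmetic type. The width of arbitrary words over number rings was studied by Avni and Meiri \cite{AM} and by Gvozdevsky \cite{Gv2}. All these results concern rings of dimension one and rest on the arithmetic of global fields.

Beyond these rings bounded generation can fail. Van der Kallen \cite{vdK} showed that it fails for $\SL_r(\CC[x])$, because elements of $K_2(\CC)$ need arbitrarily many symbols. Dennis and Vaserstein \cite{DV} deduced that this group has infinite commutator width. By a theorem of Stepanov \cite{Ste}, commutators have bounded elementary length over every ring, so adding them to the root elements gains nothing.

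For polynomial rings in several variables, Vaserstein \cite{Vas} and Gvozdevsky \cite{Gv1} proved that boundedly many root elements reduce a matrix to a subgroup of rank one. Their results say nothing about the remaining $2\times2$ matrix.

\subsection{Bi-interpretability and the center}

Segal and Tent \cite{ST} proved that a Chevalley group of rank $>1$ over a domain is bi-interpretable with the ring, under mild assumptions, if the group is adjoint or has finite elementary width. Bunina and Gvozdevsky \cite{BG} obtained regular bi-interpretability over general rings. They observed that, when the center has exponent $m$, it is enough to have bounded generation by commutators, $m$-th powers and a finite set. They asked whether this weaker property holds over $\Z[x_1,\ldots,x_n]$ \cite[Remark~2.9]{BG}. As far as we know, it has not been established for any of the rings $\Z[x]$, $\F_q[x,y]$, $\CC[x,y]$.

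\subsection{Symbol length}

The symbol length problem asks how many symbols are needed to write an element of $K_2(L)/\ell$ for a field $L$. Matzri \cite{Mat} bounded this number for $C_i$-fields. For function fields of curves over number fields, Lieblich, Parimala and Suresh \cite{LPS} obtained the closely related period-index bounds, assuming a conjecture of Colliot-Th\'el\`ene. We know of no published bound for finitely generated fields of characteristic zero in general.

\section{Main results}

We study the question of \cite{BG} in the following form.

\medskip
{\bf Problem.} \emph{Over which polynomial rings are Chevalley groups boundedly generated by commutators, $m$-th powers and a finite set?}
\medskip

Throughout, rings are commutative with $1$, and $\Phi$ is an irreducible root system of rank $>1$ which is not symplectic. Thus $\Phi$ is one of $A_r$ ($r\ge2$), $B_r$ ($r\ge3$), $D_r$ ($r\ge 4$), $E_6$, $E_7$, $E_8$, $F_4$, $G_2$. We write $G(\Phi,R)$ for the simply connected Chevalley group and $E(\Phi,R)$ for its elementary subgroup. The set of products of at most $N$ root elements is denoted by $\EE^N$.

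\begin{defn}
Let $\ell$ be a prime. The \emph{symbol length} $\sigma_\ell(R)\le\infty$ of a ring $R$ is the least $\sigma$ such that, for the residue field $L$ of any prime ideal of $R$, every element of $K_2(L)/\ell$ is a sum of at most $\sigma$ symbols.
\end{defn}

Informally, our answer is that symbol length is the only obstruction. We first state the unconditional result. Recall that algebraically closed fields, finite fields and fields of finite transcendence degree over them are $C_i$-fields for some $i$.

\begin{thm}\label{Main}
Let $m\ge1$, and let $R$ be either
\begin{enumerate}
\item a ring of positive characteristic generated by $n$ elements, or
\item an algebra generated by $n$ elements over a $C_i$-field.
\end{enumerate}
Then every $g\in E(\Phi,R)$ can be written as
$$g=u\,h^m,\qquad u\in\EE^N,\quad h\in E(\Phi,R),$$
where $N$ depends only on $\Phi$, $m$, $n$ and, in the second case, $i$.
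\end{thm}

Consequences for bi-interpretability and for the width of words are given in Corollaries~\ref{Logic} and~\ref{Words}. The next two theorems form the criterion.

\begin{thm}\label{Suff}
Let $R$ be a polynomial ring in finitely many variables over a field or over $\Z$, and let $\sigma_\ell(R)\le\sigma<\infty$. Then every $g\in G(\Phi,R)$ equals $uh^\ell$ with $u\in\EE^N$ and $h\in E(\Phi,R)$, where $N$ depends only on $\Phi$, $\ell$, $\sigma$ and $\dim R$.
\end{thm}

\begin{thm}\label{Nec}
Let $R$ be a polynomial ring in finitely many variables over a field or over $\Z$, and let $r\ge3$. If $\SL_r(R[y,t])$ is boundedly generated by commutators, $\ell$-th powers and a finite set, then $\sigma_\ell(R)<\infty$.
\end{thm}

\begin{rem}
Let us say what is not proved here.

$\bullet$ For $\Z[x_1,\ldots,x_n]$ we obtain an equivalence with a statement about fields (Corollary~\ref{Integers}), and not an unconditional answer.

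$\bullet$ Symplectic groups are not treated.

$\bullet$ The power $h^m$ cannot be dropped from Theorem~\ref{Main}(2), by \cite{vdK}. We do not decide whether it can be dropped for finitely generated rings.
\end{rem}

\section{Notation and preliminary facts on Chevalley groups}

We abbreviate $G(\Phi,-)$ and $E(\Phi,-)$ to $G$ and $E$. A \emph{polynomial ring} always has finitely many variables over a field or over $\Z$. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, $T$ the torus, and $U$, $U^-$ the standard unipotent subgroups. For a root $\alpha$ let $G_\alpha\cong\SL_2$ be the corresponding subgroup. Let $\Delta_i(g)$ be the matrix coefficient of $g$ at the highest weight vector of the $i$-th fundamental representation. For $\SL_3$ these are the two leading principal minors.

Since $\Phi$ is not symplectic, its long roots contain a subsystem $A_2$. We fix the resulting maps $\SL_2\subset\SL_3\to G$. We use the following known facts.

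\begin{enumerate}
\item[(F1)] $G(R)=E(R)$ for every polynomial ring $R$ (Suslin for type $A$, Stavrova \cite{Sta} in general).
\item[(F2)] There is $L=L(\Phi)$ such that $[g,h]\in\EE^L$ for every ring $B$ and all $g\in G(B)$, $h\in E(B)$ \cite{Ste}.
\item[(F3)] For $y\in B$, the normal closure in $E(B)$ of the elements $x_\alpha(y^3b)$ lies in the subgroup generated by the elements $x_\alpha(yb)$, where $\alpha\in\Phi$, $b\in B$ \cite[\S3]{Ste}.
\item[(F4)] Let $M(a,b)\in\SL_2(B)$ denote any matrix with first row $(a,b)$. Its class in $\SL_3(B)/E_3(B)$, the Mennicke symbol, depends only on the row. It is symmetric and multiplicative in each argument, is unchanged by $b\mapsto b+ca$, and is trivial if $b$ is a unit \cite[Ch.~VI, \S3]{Lam}.
\item[(F5)] If $D$ is a principal ideal domain and $I\subset R=D[x_1,\ldots,x_n]$ has height $\ge2$, then $R=A[t]$ with $A\cong D[x_1,\ldots,x_{n-1}]$ as a $D$-algebra and $R/I$ finite over $A$ (Suslin, see \cite[Ch.~III, \S3]{Lam}).
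\end{enumerate}
Each relation in (F4) is a specialization of a single identity over a universal ring. Hence it holds up to a bounded number of elementary matrices.

Fix a prime $\ell$. For $g\in E(B)$ let $\|g\|_B$ be the least $N$ such that $g\in\EE^Nh^\ell$ for some $h\in E(B)$. Ring homomorphisms do not increase this number. By (F2) there is $c=c(\Phi,\ell)$ with
$$\|gg'\|\le\|g\|+\|g'\|+c,\qquad \|g^{-1}\|\le\|g\|+c,\qquad\|\gamma g\gamma^{-1}\|\le\|g\|+c\quad(\gamma\in G(B)).$$
We call $g$ \emph{short over $B$} if $\|g\|_B$ is bounded. Here and in Section~4, \emph{bounded} means bounded in terms of $\Phi$, $\ell$, $\sigma$, $\dim R$ and the bounds occurring in the hypotheses. Thus, as long as we make boundedly many steps, we may compute modulo short elements as in an abelian group of exponent $\ell$.

Let $A$ be a polynomial ring, $0\ne f\in A$ and $g\in G(A_f[t])$. Put
$$g^\circ=g(t)\,g(0)^{-1}.$$
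For large $e$ the element $g^\circ(f^et)$ lies in $G(A[t])=E(A[t])$. Hence $g^\circ\in E(A_f[t])$. Moreover $(gg')^\circ$ equals $g^\circ g'^\circ$ up to a short element, and $g^\circ\in\EE^{2N}$ if $g\in\EE^N$.

The following lemma collects the reductions to rank one that we need. They are variations on the Chevalley--Matsumoto decomposition: if $\Delta_i(g)$ is a unit, then $g$ lies in the big cell of the $i$-th maximal parabolic subgroup.

\begin{lem}\label{RankOne}
There is $N=N(\Phi)$ such that the following holds for every ring $B$.
\begin{enumerate}
\item $G_\alpha(B)\subset\EE^N\,\SL_2(B)$ for all $\alpha\in\Phi$.
\item If $B$ is a principal ideal domain, then $G(B)=\EE^N\,\SL_2(B)$.
\item If $g\in G(B)$ and the elements $a_i=\Delta_i(g)$ are pairwise comaximal, then
$$g=u^-g_r\cdots g_1u,\qquad u^-\in U^-(B),\quad u\in U(B),$$
where $g_i\in G_{\alpha_i}(B)$ has first row of the form $(a_i,b_i)$. In particular $g\in\EE^N\,\SL_2(B)$.
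\end{enumerate}
\end{lem}

\begin{proof}
By (F2), a bounded product of root elements and elements of $\SL_2(B)$ lies in $\EE^N\SL_2(B)$ for a bounded $N$. Elements of $T(B)$ are bounded products of root elements.

(1) For long $\alpha$ we conjugate by the Weyl group. If $\alpha$ is short, we may assume that it is simple and adjacent to a long simple root $\beta$. We work in the subgroup of rank two that they define. Let $\varpi$ be the fundamental weight of $\alpha$, and let $v_0,v_1,v_2$ be basis vectors of the extremal weights $\varpi$, $\varpi-\alpha$, $\varpi-\alpha-\beta$. An element $h\in G_\alpha(B)$ sends $v_0$ to $av_0+cv_1$ with $(a,c)$ unimodular. The $v_2$-coordinate of $x_{-\alpha-\beta}(y)x_{-\beta}(z)hv_0$ is $\pm ya\pm zc$, and we can make it equal to $1$. After multiplying by a Weyl group element, the $v_0$-coordinate is a unit. The resulting element lies in $U^-G_\beta TU$.

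(2) Let $K$ be the fraction field of $B$. Suppose that $g$ lies in the Bruhat cell of $w$ in $G(K)$, and that $ws_\alpha<w$ for a simple root $\alpha$. Since $\SL_2(B)$ is transitive on $\mathbb P^1(K)$, some $gh$ with $h\in G_\alpha(B)$ lies in the cell of $ws_\alpha$. After at most $|\Phi^+|$ steps we reach $T(B)U(B)$, and (1) applies.

(3) Let $v_0,v_1$ be basis vectors of weights $\varpi_1$, $\varpi_1-\alpha_1$ in the first fundamental representation. Let $b_1$ be the $v_0$-coordinate of $gv_1$. Over a residue field in which $a_1=0$, the other $a_i$ are nonzero. There $g\in U^-Ts_{\alpha_1}U$, and so $b_1\neq0$. Hence $(a_1,b_1)$ is the first row of some $g_1\in G_{\alpha_1}(B)$.

For $gg_1^{-1}$ the same two coordinates are $1$ and $0$, while $\Delta_2,\ldots,\Delta_r$ are unchanged. Therefore $gg_1^{-1}=u^-g'u'$, where $g'$ belongs to the subgroup defined by $\alpha_2,\ldots,\alpha_r$, and $u'\in U(B)$ has zero $\alpha_1$-coordinate. We apply induction to $g'$. Elements of $U(B)$ with zero $\alpha_1$-coordinate form a group normalized by $g_1$, so they can be moved to the right of $g_1$.
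\end{proof}

\begin{lem}\label{Coprime}
Let $R$ be a polynomial ring of dimension $\ge2$, let $0\ne s\in R$, and let $g\in G(R)$ satisfy $g\equiv1\pmod s$. There is $u\in U^-(R)$, $u\equiv1\pmod s$, such that no two of the elements $\Delta_i(gu)$ have a common prime factor.
\end{lem}

\begin{proof}
First take $u=\prod_{\alpha>0}x_{-\alpha}(sy_\alpha)$ with indeterminates $y_\alpha$, and put $P_i=\Delta_i(gu)$. Over any residue field of $R[1/s]$, the $P_i$ cut out, on the big cell of the flag variety, the translates by $g^{-1}$ of distinct Schubert divisors. So they are nonzero and pairwise coprime there. As $P_i\equiv1\pmod s$, they are pairwise coprime in $R[y_\alpha]$.

We now eliminate the indeterminates one at a time. Suppose the $P_i$ are pairwise coprime in $R'[y]$. Each ideal $(P_i,P_j)$ contains a nonzero element of $R'$. Thus only finitely many primes $\pi$ of $R'$ can divide two of the values $P_i(c)$, $c\in R'$. For each such $\pi$ this happens on finitely many cosets of $\pi R'$, which is a subgroup of infinite index. By B.\,H.~Neumann's lemma, finitely many such cosets do not cover $R'$.
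\end{proof}

\section{Proof of Theorem~\ref{Suff}}

We begin with an outline. Write $R=D[x_1,\ldots,x_n]$, where $D$ is $\Z$ or a polynomial ring in one variable over a field. By induction on the dimension, a given $g$ becomes short after inverting some $s\in D$, and we may also arrange that $g\equiv1\pmod s$. By patching, it remains to make $g$ short on a neighborhood of the fibers $s=0$.

To $g$ we attach a class $\xi$ in $K_2$ of the fraction field. Suppose $\xi$ is a bounded sum of symbols modulo $\ell$. Then the symmetry of Mennicke symbols makes $g$ short wherever the divisor of the entries is regular. The hypothesis of the theorem gives such a sum, but with no control of the divisor. The main step, Proposition~\ref{Key}, produces another bounded sum whose entries are almost constant near $s=0$.

The use of Mennicke symbols and of compactness for bounded generation goes back to Carter, Keller and Paige \cite{CK,Morris}. Our first lemma is Quillen--Suslin patching with bounds, in the spirit of \cite{Vas,Gv1}.

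\begin{lem}\label{Patch}
Let $A$ be a polynomial ring, let $f_1,f_2\in A$ be nonzero and comaximal, and let $g\in G(A[t])$. If $g^\circ$ is short over $A_{f_1}[t]$ and over $A_{f_2}[t]$, then it is short over $A[t]$.
\end{lem}

\begin{proof}
Let $f$ be $f_1$ or $f_2$, and write $g^\circ=uh^\ell$ over $A_f[t]$ with $u$ of bounded length. Put
$$\Gamma(t,z)=g(t+z)g(t)^{-1},\qquad\delta(t,z)=h(t+z)h(t)^{-1}.$$
By (F2), $w=\Gamma\delta^{-\ell}$ is a bounded product of root elements $x_{\beta_i}(c_i+zd_i)$ with $c_i\in A_f[t]$ and $d_i\in A_f[t,z]$. Since $w(t,0)=1$, we have
$$w=\prod_i\gamma_i\,x_{\beta_i}(zd_i)\,\gamma_i^{-1},\qquad \gamma_i=\prod_{j\le i}x_{\beta_j}(c_j).$$
Apply (F3) with $y$, $d$ and the $c_j$ regarded as indeterminates over $\Z$. It shows that $\gamma_ix_{\beta_i}(y^3d)\gamma_i^{-1}$ is a bounded product of root elements whose parameters are integral polynomials divisible by $y$. For $d=zd_i$ and $y$ a high power of $f$, these parameters lie in $A[t,z]$. Also $\delta(t,f^ez)\in G(A[t,z])=E(A[t,z])$ for large $e$.

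So for a suitable $e$ both $\Gamma(t,f_1^ez)$ and $\Gamma(t,f_2^ez)$ are short over $A[t,z]$. Write $1=b_1f_1^e+b_2f_2^e$. Then
$$g^\circ=\Gamma(b_2f_2^et,\;b_1f_1^et)\;\Gamma(0,\;b_2f_2^et)$$
is short over $A[t]$.
\end{proof}

For a prime element $\pi$, let $v_\pi$ be the valuation, $\kappa(\pi)$ its residue field and $\partial_\pi$ the tame symbol. We normalize it so that $\partial_\pi\{a,b\}=b^{v_\pi(a)}$ when $v_\pi(b)=0$. The next lemma converts symbols into root elements.

\begin{lem}\label{Recip}
Let $A$ be a polynomial ring, $0\ne f\in A$, and $B=A_f[t]$, with fraction field $F$. Take boundedly many unimodular rows $(a_k,b_k)$ over $B$ with $a_k\ne0$, and boundedly many $\varphi_j,\psi_j\in F^*$. Assume that
\begin{enumerate}
\item the reduced divisor on $\Spec B$ formed by the zeros and poles of all $a_k,\varphi_j,\psi_j$ is a regular scheme;
\item for each prime element $\pi$ of $B$, the elements $\prod_kb_k^{v_\pi(a_k)}$ and $\partial_\pi\sum_j\{\varphi_j,\psi_j\}$ agree in $\kappa(\pi)^*/\kappa(\pi)^{*\ell}$.
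\end{enumerate}
Then $\prod_kM(a_k,b_k)^\circ$ is short in $E_3(B)$.
\end{lem}

\begin{proof}
Write $[a,b]$ for $M(a,b)^\circ$, additively, and $\approx$ for equality modulo short elements. By (1), the primes $\pi$ occurring in the divisor are pairwise comaximal, and each $B/\pi$ is normal.

Sort these primes according to the residues modulo $\ell$ of the numbers $v_\pi(a_k)$, $v_\pi(\varphi_j)$, $v_\pi(\psi_j)$. Let $p_i$ be the product of the primes in the $i$-th class. There are boundedly many classes. Each of $a_k,\varphi_j,\psi_j$ is a product of a unit, an $\ell$-th power and a monomial in the $p_i$ with exponents in $[0,\ell)$. Let $e_{ki}$ be the exponents for $a_k$. By (F4),
$$\sum_k[a_k,b_k]\approx\sum_i[p_i,\beta_i],\qquad\beta_i=\prod_kb_k^{e_{ki}}.$$

Modulo $\ell$ and symbols of units, the relation $\{p,p\}=\{p,-1\}$ gives
$$\sum_j\{\varphi_j,\psi_j\}=\sum_{i<j}n_{ij}\{p_i,p_j\}+\sum_i\{p_i,\varepsilon_i\},\qquad\varepsilon_i\in B^*.$$
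Take $n_{ji}\equiv-n_{ij}\pmod\ell$, with all these numbers in $[0,\ell)$. At a prime dividing $p_i$ the tame symbol of this sum is $\gamma_i=\varepsilon_i\prod_{j\ne i}p_j^{n_{ij}}$, up to an $\ell$-th power. By (2), normality and the Chinese remainder theorem, $\beta_i\equiv\gamma_ic_i^\ell\pmod{p_i}$ for some $c_i\in B$ invertible modulo $p_i$. Hence
$$\sum_i[p_i,\beta_i]\approx\sum_{i\ne j}n_{ij}[p_i,p_j].$$
The right side is short, because $[p_i,p_j]\approx[p_j,p_i]$ and $\ell$ divides $n_{ij}+n_{ji}$.
\end{proof}

Next we construct the class $\xi$.

\begin{lem}\label{Class}
Let $R$ be a polynomial ring, $g\in\SL_3(R)$, and $a_i=\Delta_i(g)\ne0$ for $i=1,2$. There is $\xi\in K_2(R[1/a_1a_2])$ with the following property. Whenever $g=u^-g_2g_1u$ as in Lemma~\ref{RankOne}(3) over a localization $B$ of $R$, we have
$$\partial_\pi\xi=(-b_1)^{v_\pi(a_1)}(-b_2)^{v_\pi(a_2)}$$
for all prime elements $\pi$ of $B$.
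\end{lem}

\begin{proof}
We work in the stable Steinberg group, to which $U$ and $U^-$ lift canonically. Let $F$ be the fraction field of $R$. Over $R[1/a_1a_2]$ there is a Gauss decomposition $g=v^-h_{23}(a_2)h_{12}(a_1)v$ with $v^-\in U^-$, $v\in U$. The same expression defines a lift $\widehat g$ of $g$. By (F1) there is also a lift $\widetilde g\in\St(R)$. Put $\xi=\widehat g\,\widetilde g^{\,-1}$.

Since $x_{23}$ commutes with $x_{21}$, we have $\widehat g=u^-\widehat g_2\,\widehat g_1u$ in $\St(F)$. Let $\mathcal O$ be the local ring of $\pi$, and consider $g_1=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. If $a\in\mathcal O^*$, then $\widehat g_1$ comes from $\St(\mathcal O)$. Otherwise $b\in\mathcal O^*$. In this case the identity $x_{12}(z)=x_{21}(z^{-1})w_{12}(z)x_{21}(z^{-1})$ gives
$$\widehat g_1=x_{21}(c/a)\,h_{12}(a)\,x_{12}(b/a)=\{a,b/a\}^{\pm1}\,x_{21}(d/b)\,w_{12}(b)\,x_{21}(a/b),$$
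where the sign depends only on the convention for symbols. The last three factors come from $\St(\mathcal O)$, and $\{a,b/a\}=\{a,-b\}$. The same computation applies to $g_2$. As $\partial_\pi$ vanishes on $K_2(\mathcal O)$, either $\xi$ or its inverse has the required property.
\end{proof}

We come to the main step. Let $D$ be $\Z$ or $k[x_0]$, where $k$ is a field, and let $K$ be its fraction field. Let $R=D[x_1,\ldots,x_n]$, $n\ge1$, with fraction field $F$. Let $s\in D$ be a squarefree non-unit, and put
$$S=(1+sR)^{-1}R.$$
Then $s$ lies in the Jacobson radical of $S$, and $S/s^i=R/s^i$ for all $i$.

\begin{prop}\label{Key}
Assume $\sigma_\ell(R)\le\sigma$. For every $\xi\in K_2(S)$ there is an equality
$$\xi+\sum_k\{1-c_kz_k,\,z_k\}=\sum_j\{\varphi_j,\psi_j\}\qquad\text{in }K_2(F)/\ell,$$
with boundedly many terms, where $c_k\in sR$, $0\ne z_k\in R$ and $\varphi_j,\psi_j\in K^*\cdot(1+sS)$.
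\end{prop}

The proof uses the following known results.

\begin{enumerate}
\item[(K1)] If $I$ is an ideal in the Jacobson radical of a ring $B$, then the kernel of $K_2(B)\to K_2(B/I)$ is generated by the Dennis--Stein symbols $\langle c,z\rangle$, $c\in I$, $z\in B$. These symbols are antisymmetric and satisfy
$$\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\qquad\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle.$$
Over a field, $\langle c,z\rangle=\{1-cz,z\}$ for $z\ne0$ \cite[III.5.11]{Wei}.
\item[(K2)] For a field $L$ of characteristic $\ne\ell$ we have $K_2(L)/\ell\cong H^2(L,\mu_\ell^{\otimes2})$ \cite{MS}. In characteristic $\ell$ the map $\dlog\colon K_2(L)/\ell\to\Omega^2_L$ is injective \cite{BK}.
\item[(K3)] Finitely generated projective modules over a Tate algebra over a complete discretely valued field are free \cite{Lut}.
\item[(K4)] For an $\F_p$-algebra $O$, let $\nu(O)$ be the kernel of $C^{-1}-1\colon\Omega^2_O\to\Omega^2_O/d\Omega^1_O$, where $C^{-1}$ is the inverse Cartier operator. If $O$ is local, then $\nu(O)$ is generated by the forms $\dlog a\wedge\dlog b$ with $a,b\in O^*$ (\cite[Theorem~1.2 and \S4]{Mor}; see also \cite[\S4]{CMM}).
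\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{Key}]
We may change $\xi$ by multiples of $\ell$ and by boundedly many terms of the two permitted kinds.

Suppose that $D=k[x_0]$ has characteristic $\ell$. If $y_1,\ldots,y_{2j}\in k$ are $\ell$-independent, then $\dlog\sum_i\{y_{2i-1},y_{2i}\}$ is a bivector of rank $2j$, so $j\le\sigma$. Hence $R$ and $S$ have an $\ell$-basis of bounded size $\lambda$. In this case put $e=4\ell^2(\lambda+1)+1$. In all other cases put $e=3$.

\smallskip
\emph{Step 1: we make $\xi$ trivial modulo $s^{2e}$.}
We have $K_2(R/s)=K_2(D/s)$, and $D/s$ is a product of residue fields of $R$. By the Chinese remainder theorem we can subtract from $\xi$ a multiple of $\ell$ and $\sigma$ symbols with entries in $D$ prime to $s$, so that $\xi$ vanishes in $K_2(R/s)$.

Suppose that $\xi$ vanishes in $K_2(R/s^i)$, $i\ge1$, and let $I=s^iR/s^{i+1}R$. By (K1), the image of $\xi$ in $K_2(R/s^{i+1})$ lies in the group $J$ generated by the symbols $\langle c,z\rangle$ with $c\in I$. Since $sI=0$, these symbols are additive in $c$. Thus each set $\langle I,z\rangle$ is a subgroup. Moreover
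$$\langle c,sw\rangle=\langle cw,s\rangle,\qquad\langle c,z\rangle+\langle c,z'\rangle=\langle c,z+z'\rangle+\langle c,-czz'\rangle,$$
so the symbols are additive in $z$ modulo $\langle I,s\rangle$. Finally, $\langle c,z^\ell\rangle=\ell\langle cz^{\ell-1},z\rangle$.

Choose a bounded set $X\subset R\setminus\{0\}$ which contains $s$ and generates the ring $R/\ell R$ over its $\ell$-th powers. (This ring is zero if $\ell$ is invertible.) Let $W=\ell J+\sum_{z\in X}\langle I,z\rangle$. The set of all $z\in R$ with $\langle I,z\rangle\subset W$ is closed under sums and products. It contains $X$, $\ell R$ and all $\ell$-th powers. Therefore $W=J$. Adding to $\xi$ a multiple of $\ell$ and $|X|$ symbols $\langle c,z\rangle$ with $c\in s^iR$, $z\in X$, we make it vanish modulo $s^{i+1}$.

After boundedly many such steps, (K1) shows that in $K_2(F)$ the class $\xi$ is a sum of symbols $\{1-s^{2e}cz,z\}$ with $c,z\in S$. Writing $z=(s^ez)/s^e$, we see that each of them is a difference of two symbols $\{1-ab,b\}$ with $a,b\in s^eS$. The Steinberg relation for $(1-ab)/(1-b)$ gives
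$$\{1-ab,b\}=\Bigl\{-\frac{1-a}{1-b},\ \frac{1-ab}{1-b}\Bigr\}.$$
So we may assume that
\begin{equation}\label{deep}
\xi=\sum_i\{-u_i,v_i\},\qquad u_i,v_i\in1+s^eS.
\end{equation}
The number of terms here is not bounded. We shorten the sum in Steps 2--4 when $\operatorname{char}K\ne\ell$, and in Step 5 when $\operatorname{char}K=\ell$.

\smallskip
\emph{Step 2: an Azumaya algebra of bounded degree.}
For a ring $O$ containing $1/\ell$ write $O'=O[\zeta]/(1+\zeta+\cdots+\zeta^{\ell-1})$. Let $B=S[1/s]$, which is a localization of $K[x_1,\ldots,x_n]$. Let $\widehat R$ be the $s$-adic completion of $R$, and let $\widehat B=\widehat R[1/s]$. The ring $\widehat B'$ is faithfully flat over $B'$ and is a finite product of Tate algebras.

Let $\mathcal A_0$ be the tensor product over $B'$ of the symbol algebras $(-u_i,v_i)_\zeta$ of degree $\ell$. Each $v_i$ is an $\ell$-th power in $\widehat R$, by Hensel's lemma. Hence the Brauer class of $\mathcal A_0$ is trivial over $\widehat B'$. Since $\xi$ is a sum of $\sigma$ symbols in $K_2(F)/\ell$, the index of $\mathcal A_0$ at each generic point divides $\ell^\sigma$.

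Put $\rho=n\ell^\sigma$. There is a finitely generated right $\mathcal A_0$-module of generic reduced rank $\rho$, where the reduced rank is the rank over $B'$ divided by $\deg\mathcal A_0$. As $B'$ is regular, this module has a finite projective resolution. So there are projective $\mathcal A_0$-modules $V_1$, $V_2$ whose reduced ranks differ by $\rho$.

These data are defined over a $K$-algebra of finite type and of dimension $n$. The vector bundle $\mathrm{Hom}_{\mathcal A_0}(V_1,V_2)$ is generated by a finite-dimensional $K$-space of sections. Its geometric fibers are spaces of $q\times(q+\rho)$ matrices, in which the non-surjective matrices have codimension at least $\rho+1>n$. Since $K$ is infinite, a general section is surjective everywhere. Its kernel is projective of reduced rank $\rho$. The endomorphism algebra $\mathcal A$ of this kernel is an Azumaya algebra of degree $\rho$, Brauer equivalent to $\mathcal A_0$.

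Let $H=\GL_\rho/\mu_\ell$. The obstruction to lifting the $\mathrm{PGL}_\rho$-torsor of $\mathcal A$ along $1\to\mathbb G_m\to H\to\mathrm{PGL}_\rho\to1$ is $\ell[\mathcal A]=0$. So it lifts to an $H$-torsor $\mathcal T$ over $B'$. By (K3), over $\widehat B'$ the algebra $\mathcal A$ is a matrix algebra and the Picard group is trivial. Hence $\mathcal T$ is trivial over $\widehat B'$.

\smallskip
\emph{Step 3: a universal sum of symbols.}
The $\ell$-th tensor power embeds $H$ in $\GL_{\rho^\ell}$. The quotient $Y_0=\GL_{\rho^\ell}/H$ is a smooth affine variety over the prime field. It carries a tautological $H$-torsor, with boundary class $\beta\in H^2(Y_0,\mu_\ell)$. Let $Y$ be the Weil restriction defined by $Y(O)=Y_0(O')$. It is affine and geometrically integral. Let
$$\theta=\mathrm{cor}(\zeta\cup\beta)\in H^2(Y,\mu_\ell^{\otimes2}),$$
where the corestriction is taken along the \'etale cover of degree $\ell-1$ obtained by adjoining $\zeta$. By (K2) there are nonzero regular functions $P_j,Q_j$ on $Y$ such that
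$$\theta=\sum_j(P_j)\cup(Q_j)$$
on a nonempty principal open set $Y_1\subset Y$ on which they are invertible.

The number of terms can be bounded in terms of $\rho$ and $\ell$ alone. Indeed, the identity over $\Q$ spreads out to all but finitely many characteristics, and each remaining characteristic is treated separately.

\smallskip
\emph{Step 4: approximation.}
Let $V$ be the projective $B'$-module of rank $\rho^\ell$ associated with $\mathcal T$. A basis of $V$ determines a point $y\in Y_0(B')=Y(B)$ at which the tautological torsor is $\mathcal T$. A change of basis moves $y$ by the corresponding element of $\GL_{\rho^\ell}(B')$. The same holds over $\widehat B$.

Since $K$ is infinite, there is $y_0\in Y_1(K)$ in the image of $\GL_{\rho^\ell}(K')$. As $\mathcal T$ is trivial over $\widehat B'$, some basis of $V\otimes_{B'}\widehat B'$ determines the constant point $y_0$. Approximate this basis $s$-adically by elements of $V$. A close enough approximation is again a basis of $V\otimes_{B'}\widehat B'$, and hence a basis of $V$ by faithful flatness. In this way we obtain points $y\in Y(B)$ as close to $y_0$ as we like.

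Choose $y$ so close that the equation of $Y\setminus Y_1$ is nonzero at $y$, and that the quotients $P_j(y)/P_j(y_0)$ and $Q_j(y)/Q_j(y_0)$ lie in $B\cap(1+s\widehat R)=1+sS$. Over $F'$ the class $y^*\beta$ is $\pm[\mathcal A_0]$, so $\zeta\cup y^*\beta$ is the restriction of the Galois symbol of $\pm\xi$. Hence $y^*\theta$ is the Galois symbol of $\pm(\ell-1)\xi$. By (K2),
$$\xi=\pm\sum_j\{P_j(y),Q_j(y)\}\qquad\text{in }K_2(F)/\ell.$$
This proves the proposition when $\operatorname{char}K\ne\ell$.

\smallskip
\emph{Step 5: the case $\operatorname{char}K=\ell=p$.}
By \eqref{deep}, the form $\omega=\dlog\xi$ lies in $\nu(S)\cap s^{e-1}\Omega^2_S$. By (K2) it is enough to write $\omega$ as a bounded sum of forms $\dlog\varphi\wedge\dlog\psi$ with $\varphi,\psi\in\F_p^*\cdot(1+sS)$.

Suppose there is no bound. Take a sequence of triples $(S,s,\omega)$, with the same $\lambda$, for which the number of terms needed (possibly infinite) tends to infinity. Let $(\mathbf S,s,\omega)$ be a non-principal ultraproduct. The domain $\mathbf S$ has a $p$-basis $z_1,\ldots,z_\lambda$. The operators $d$ and $C^{-1}$ are given by fixed formulas in a $p$-basis. Hence the de Rham complex of $\mathbf S$ is the ultraproduct of the de Rham complexes, and $\omega\in\nu(\mathbf S)$. This complex is obtained from a finite complex of $\F_p$-spaces by extending scalars to $\mathbf S^p$. In particular $\Omega^2_{\mathbf S}/d\Omega^1_{\mathbf S}$ is free over $\mathbf S^p$.

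The ring $O=\F_p+s\mathbf S$ is local, with $O^*=\F_p^*\cdot(1+s\mathbf S)$. Let $\iota\colon\Omega^\bullet_O\to\Omega^\bullet_{\mathbf S}$ be the natural map. We claim that $\omega\in\iota(\nu(O))$. By (K4) and \L o\'s's theorem this will contradict the choice of the sequence.

Put $w=s^p$ and $\tau=w^{2p(\lambda+1)}$, so that $dw=0$ in $\Omega^1_O$. Since $w\mathbf S\subset O$, the element $\tau$ kills the cokernel of $\iota$ in degrees $1$ and $2$. It also kills the kernel in degree $2$. To see this, expand $c\in O$ as $\sum_\alpha c_\alpha^pz^\alpha$ with $c_\alpha\in\mathbf S$ and $0\le\alpha_i<p$. Then
$$w^{p(\lambda+1)}c=\sum_\alpha(wc_\alpha)^p\,w^{p\lambda-|\alpha|}\,(wz)^\alpha,$$
so $w^{p(\lambda+1)}dc\in\sum_iO\,d(wz_i)$. Thus $\tau\Omega^2_O$ lies in the span of the forms $d(wz_i)\wedge d(wz_j)$, $i<j$, and $\iota$ is injective on this span.

By the choice of $e$ we have $\omega\in\tau^2\Omega^2_{\mathbf S}$. So $\omega=\iota(\tau\eta)$ for some $\eta\in\Omega^2_O$. Let $\eta_1\in\Omega_O^2$ represent $C^{-1}\eta$; then $\tau^p\eta_1$ represents $C^{-1}(\tau\eta)$. The form $\iota(\tau^p\eta_1-\tau\eta)$ is exact and divisible by $\tau^2$. By the freeness noted above it is $\tau^2$ times an exact form. Hence it equals $\iota(\tau\,d\gamma)$ for some $\gamma\in\Omega^1_O$. Therefore $\tau^{p-1}\eta_1-\eta-d\gamma$ lies in the kernel of $\iota$, and so it is killed by $\tau$. This says that
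$$\tau^p\eta_1-\tau\eta=d(\tau\gamma).$$
Thus $\tau\eta\in\nu(O)$, which proves the claim.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{Suff}]
We prove the theorem first for $\Phi=A_2$ and then for all $\Phi$, each time by induction on $\dim R$.

\smallskip
\emph{Dimension at most one.} For a field we use the Bruhat decomposition. For $R=\Z$ or $R=k[t]$, Lemma~\ref{RankOne}(2) reduces us to a matrix $g=M(a,b)\in\SL_3(R)$, and we may assume $a\ne0$. For $\Z$ we apply \cite{CK}. For $k[t]$, the class $\xi$ of Lemma~\ref{Class} is a sum of $\sigma$ symbols in $K_2(k(t))/\ell$. Every reduced divisor on the line is regular, so Lemma~\ref{Recip} applies to the row $(a,-b)$. Hence $g^\circ$ is short, and so is $g=g^\circ g(0)$.

\smallskip
\emph{Preparation.} Let $\dim R\ge2$, and write $R=D[x_1,\ldots,x_n]$ as before Proposition~\ref{Key}. The induction hypothesis applies to $K[x_1,\ldots,x_n]$, to $D[x_1,\ldots,x_{n-1}]$, and to $R/\pi$ for every prime element $\pi\in D$. Indeed, these rings have smaller dimension, and their residue fields are residue fields of $R$.

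Let $g\in G(R)$. It is short over $K[x_1,\ldots,x_n]$, and hence over $R[1/s]$ for some squarefree non-unit $s\in D$. It is also short over $R/s=\prod_{\pi\mid s}R/\pi$. Here the number of factors does not matter, since all words of length $N$ fit into one fixed sequence of $N|\Phi|$ roots. Lifting a short expression to $R$ and dividing by it, we may assume that $g\equiv1\pmod s$. By Lemma~\ref{Coprime} we may also assume that the elements $a_i=\Delta_i(g)\in1+sR$ are pairwise coprime. After these changes $g$ is still short over $R[1/s]$.

\smallskip
\emph{Claim.} There is a closed set $Z\subset\Spec R$ of codimension $\ge2$, disjoint from $\{s=0\}$, with the following property. If $R=A[t]$ with $A$ a polynomial ring, and $0\ne f\in A$ vanishes on $Z$, then $g^\circ$ is short over $A_f[t]$.

\smallskip
Let $\Phi=A_2$. Since $a_1,a_2\in S^*$, we can apply Proposition~\ref{Key} to the class $\xi$ of Lemma~\ref{Class}. Consider the reduced divisor on $\Spec R$ formed by the zeros and poles of $a_1$, $a_2$ and all $1-c_kz_k$, $\varphi_j$, $\psi_j$. Let $Z$ be its non-regular locus, which is closed and of codimension $\ge2$ in $\Spec R$.

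Each of these functions is an element of $K^*$ times a ratio of elements of $1+sR$. So a component of the divisor that meets $\{s=0\}$ is itself a component of the regular scheme $\{s=0\}$. Therefore $Z$ is disjoint from $\{s=0\}$.

Over $A_f[t]$ the divisor is regular. In particular the coprime elements $a_1,a_2$ become comaximal, and $g=u^-g_2g_1u$ by Lemma~\ref{RankOne}(3). We have $\partial_\pi\{1-cz,z\}=z^{v_\pi(1-cz)}$ for all $\pi$. Thus Lemma~\ref{Class} and Proposition~\ref{Key} show that Lemma~\ref{Recip} applies to the rows
$$(a_1,-b_1),\qquad(a_2,-b_2),\qquad(1-c_kz_k,\,z_k).$$
By (F4) the signs do not matter and the last rows have trivial Mennicke symbols. So $g_2^\circ g_1^\circ$ is short, and hence $g^\circ$ is short.

For general $\Phi$, let $Z$ be the union of the sets $\{a_i=a_j=0\}$, $i\ne j$. By Lemma~\ref{RankOne}(3), over $A_f[t]$ we have $g\in\EE^Nh$ with $h\in\SL_2(A_f[t])$. For large $j$ the matrix $h^\circ(f^jt)$ lies in $\SL_3(R)$, where it is short by the case $A_2$. Substituting $t/f^j$ for $t$, we see that $h^\circ$ is short over $A_f[t]$. This proves the Claim.

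\smallskip
\emph{Conclusion.} By (F5) we can write $R=A[t]$, $A\cong D[x_1,\ldots,x_{n-1}]$, with $Z$ finite over $A$. The image of $Z$ in $\Spec A$ is closed and disjoint from $\{s=0\}$. Hence some $f\in1+sA$ vanishes on $Z$. Now $g^\circ$ is short over $A_f[t]$ and over $A_s[t]$, so it is short over $R$ by Lemma~\ref{Patch}. Finally, $g(0)\in G(A)$ is short by induction. Therefore $g=g^\circ g(0)$ is short.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

\begin{proof}
If $g=uh^\ell$ and $h=u_1h_1^{m_1}$ with $u,u_1$ of bounded length, then (F2) gives $g=u_2h_1^{\ell m_1}$ with $u_2$ of bounded length. So we may assume that $m=\ell$ is prime. The statement passes to quotient rings. It is therefore enough to treat $R=k[x_1,\ldots,x_n]$ with $k$ a $C_i$-field, $i\ge1$, and $R=(\Z/c)[x_1,\ldots,x_n]$ with $c\geq 2$.

In the first case all residue fields of $R$ are $C_{i+n}$-fields, by the Lang--Nagata theorem. Matzri \cite[Theorem~8.2]{Mat} proved that for a $C_j$-field $L$ every element of $K_2(L)/\ell$ is a sum of at most $\ell^{j-1}-1$ symbols. So $\sigma_\ell(R)\le\ell^{i+n-1}$, and Theorem~\ref{Suff} applies.

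In the second case, $R$ modulo its nilradical is a product of rings $\F_p[x_1,\ldots,x_n]$. The first case gives a bound for these rings that does not depend on $p$, and hence a bound for their product. An element of $G(R)$ which is trivial modulo the nilradical lies in $U^-TU$, so it has bounded elementary length.
\end{proof}

Following \cite{BG}, call $R$ \emph{good} if it contains $1/2$ when $\Phi=A_2,B_r,F_4$, and $1/6$ when $\Phi=G_2$. Write $G_{\mathcal P}$ and $E_{\mathcal P}$ for the groups with weight lattice $\mathcal P$.

\begin{cor}\label{Logic}
Let $R$ be a good ring as in Theorem~\ref{Main}, and assume that the group $G_{\mathcal P}(\Phi,R)/E_{\mathcal P}(\Phi,R)$ is polycyclic. Then $G_{\mathcal P}(\Phi,R)$ is regularly bi-interpretable with $R$. Every group elementarily equivalent to it is isomorphic to $G_{\mathcal P}(\Phi,R')$ for some ring $R'\equiv R$.

In particular, this holds for $G(\Phi,k[x_1,\ldots,x_n])$ over any good $C_i$-field $k$. If $k$ is finite and $n\ge1$, this group is quasi-finitely axiomatizable.
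\end{cor}

\begin{proof}
Let $m$ be the exponent of the center of the group scheme. The group $E_{\mathcal P}(\Phi,R)$ is a quotient of $E(\Phi,R)$. Over a good ring, root elements are bounded products of commutators. A polycyclic group is boundedly generated by $m$-th powers and a finite set. So by Theorem~\ref{Main} the group $G_{\mathcal P}(\Phi,R)$ is boundedly generated by commutators, $m$-th powers and a finite set.

This is the hypothesis under which \cite[Theorem~2.8 and Corollary~5.7]{BG} give the stated conclusions. (They are formulated for a center $\mu_m$, but their proofs use only that $m$ kills the center.) For polynomial rings the quotient $G/E$ is trivial by (F1).
\end{proof}

\begin{cor}\label{Words}
Let $r\ge3$ and $n\ge1$. A non-trivial word $w$ in a free group has finite width in $\SL_r(\CC[x_1,\ldots,x_n])$ if and only if $w$ is not in the commutator subgroup of the free group.
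\end{cor}

\begin{proof}
The verbal subgroup is normal and contains $\SL_r(\CC)$, so it is the whole group.

If $w$ is not in the commutator subgroup, then for some $m\ge1$ all $m$-th powers are values of $w$. Take a constant diagonal matrix $d$ with $\alpha(d)^m\ne1$. Every root element for $\alpha$ has the form $[d^m,x_\alpha(c)]$, which is a product of two $m$-th powers. So the width is finite by Theorem~\ref{Main}.

If $w$ is in the commutator subgroup, then its values have bounded elementary length by (F2). Finite width would then give bounded elementary generation of the quotient $\SL_r(\CC[x])$, contrary to \cite{vdK}.
\end{proof}

\section{Proof of Theorem~\ref{Nec} and a counterexample}

The argument is that of van der Kallen \cite{vdK}, carried out modulo $\ell$.

\begin{proof}[Proof of Theorem~\ref{Nec}]
By (F1) and (F2), the hypothesis gives a number $N$ such that every element of $\SL_r(R[y,t])$ is $uh^\ell$ with $u\in\EE^N$. Below, bounded means bounded in terms of $N$, $r$ and $\ell$.

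Let $L$ be the residue field of a prime ideal $\mathfrak p$ of $R$, and let $\xi\in K_2(L)$. Write $\xi$ in $\St(L)$ as a word $\prod_k x_{i_kj_k}(c_k)$ with indices at most $3$. All $c_k$ lie in some ring $(R/\mathfrak p)[1/f]$, which is a quotient of $R[y]$. Put $\widetilde g(t)=\prod_k x_{i_kj_k}(tc_k)\in\St(L[t])$. Its image in $\SL_r(L[t])$ comes from $\SL_r(R[y,t])$. Hence
$$\widetilde g(t)=z\,\widetilde u(t)\,\widetilde h(t)^\ell,$$
where $\widetilde u$ is a word of length at most $N$, the element $\widetilde h$ lifts a matrix in $\SL_r(L[t])$, and $z\in K_2(L[t])=K_2(L)$.

By Gaussian elimination, each of $\widetilde h(0)$, $\widetilde h(1)$ is a bounded word times an element of the central subgroup $K_2(L)$. So modulo $\ell K_2(L)$ the class $\xi=\widetilde g(1)\widetilde g(0)^{-1}$ is a bounded word.

It remains to note that a bounded word lying in $K_2(L)$ is a sum of boundedly many symbols, uniformly in $L$. Otherwise, take an ultraproduct of fields and words that need more and more symbols. Over the resulting field the word is a finite sum of symbols, by Steinberg's theorem. This equality follows from finitely many Steinberg relations, so it holds in almost all factors, a contradiction.
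\end{proof}

For the ring in the question of \cite{BG} we obtain the following.

\begin{cor}\label{Integers}
For $m\ge2$ the following are equivalent.
\begin{enumerate}
\item For all non-symplectic $\Phi$ of rank $>1$ and all $n$, the group $G(\Phi,\Z[x_1,\ldots,x_n])$ is boundedly generated by commutators and $m$-th powers.
\item For some $r\ge3$ and all $n$, the group $\SL_r(\Z[x_1,\ldots,x_n])$ is boundedly generated by commutators, $m$-th powers and a finite set.
\item For every prime $\ell\mid m$ and every $n$, the symbol length in $K_2(L)/\ell$ is bounded as $L$ runs over the fields generated by $n$ elements over $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{Nec}. Assume (3). The residue fields of positive characteristic are covered by Matzri's theorem, so $\sigma_\ell(\Z[x_1,\ldots,x_n])<\infty$ for all $\ell\mid m$. Theorem~\ref{Suff} and the reduction to prime exponents in Section~5 give bounded generation by root elements and $m$-th powers.

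It remains to express a root element $x_\alpha(c)$. For $\Phi\ne G_2$ the group $E(\Phi,\Z[c])$ is perfect, so $x_\alpha(c)$ is a bounded product of commutators. For $\Phi=G_2$ the Chevalley commutator formula gives the same for long roots, and for short roots when $c$ is of the form $2a$ or $(a^2-a)b$. The ideal generated by $2$ and all $x_i^2-x_i$ has finite index. So in this one case the assertion (1) is to be read with a finite set added to the generators.
\end{proof}

Finally, some assumption on the ground field is needed in Theorem~\ref{Main}.

\begin{exmp}
Let $k=\CC(t_1,t_2,\ldots)$. The class $\sum_{i\le j}\{t_{2i-1},t_{2i}\}$ in $K_2(k)/\ell$ corresponds to a division algebra of degree $\ell^j$. Hence $\sigma_\ell(k)=\infty$ for every $\ell$. By Theorem~\ref{Nec}, for $r\ge3$ and $m\ge2$ the group $\SL_r(k[y,t])$ is not boundedly generated by commutators, $m$-th powers and a finite set. By Theorem~\ref{Main} the same group over the algebraic closure of $k$ is.
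\end{exmp}

\end{document}
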